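# Stochastic Forward-Backward Gaussian Variational Inference Is Minimax Optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian variational inference (VI) asks for the Gaussian $\hat\pi$ closest in Kullback–Leibler divergence to a target $\pi\propto e^{-V}$ on $\mathbb R^d$. We determine its query complexity in high dimension when $\alpha I\preceq\nabla^2V\preceq\beta I$. Let $\kappa=\beta/\alpha$. Started at the mode, the Stochastic FB–GVI algorithm of Diao, Balasubramanian, Chewi and Salim reaches accuracy $\varepsilon^2$ in $O(\kappa d/\varepsilon^2)$ iterations, both in $\alpha W_2^2$ and in objective gap. This removes the terms of order $\kappa^{3/2}$ and $\kappa^2$ from the best known bound. We then show that every randomized adaptive algorithm needs $\Omega(\kappa d/\varepsilon^2)$ queries, even if each query returns all derivatives of $V$. The lower bound holds for all $\kappa\ge2$, provided that $d$ and $d/\varepsilon^2$ are at least polylogarithmic in $\kappa d/\varepsilon^2$. The two bounds differ by a universal constant.

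## 1 Introduction

Gaussian VI summarizes a distribution $\pi\propto\exp(-V)$ on $\mathbb R^d$ by
$$\hat\pi\in\operatorname*{arg\,min}_{\mu\in\mathsf{BW}(\mathbb R^d)}\mathsf{KL}(\mu\,\|\,\pi),\tag{1}$$
where $\mathsf{BW}(\mathbb R^d)$ is the set of non-degenerate Gaussians. The objective involves Gaussian integrals of $V$, whereas an algorithm can usually evaluate $V$ and its derivatives only at points. We ask how many evaluations are needed when $\alpha I\preceq\nabla^2V\preceq\beta I$. We write $\kappa=\beta/\alpha$ and measure the error by $\alpha\,\mathbb EW_2^2(\cdot,\hat\pi)$ or by the expected objective gap.

Following Lambert et al. (2022), Diao et al. (2023) treated (1) as optimization over the Bures–Wasserstein (BW) space. Their algorithm, Stochastic FB–GVI, uses one gradient and one Hessian per iteration. Their Theorem 5.8 requires a step size of at most $1/(48\beta\kappa^2)$, and gives accuracy $\varepsilon^2$ in $\widetilde O(\kappa d/\varepsilon^2+\kappa^3)$ iterations. Kim et al. (2026) allowed steps of order $1/(\beta\kappa)$ and reduced the count for $\alpha W_2^2$ to
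$$O\Big(\frac{\kappa d}{\varepsilon^2}+\frac{\kappa^{3/2}\sqrt d}{\varepsilon}\log\big(\beta W_2^2(p_0,\hat\pi)\big)+\kappa^2\log\frac1\varepsilon\Big),$$
where $p_0$ is the initialization. In the other direction, Park, Jang and Chen (2026) proved that a constant objective gap requires $\kappa\exp(-C\log^{3/4}\kappa)$ queries in dimension $d\asymp\log^2\kappa$. These results leave open the optimal dependence on each of $\kappa$, $d$ and $\varepsilon$.

This paper makes two **contributions**.

- We analyze the iterates of Stochastic FB–GVI for every step size up to $1/\beta$ and every initialization. The resulting complexity is
$$O\Big(\frac{\kappa d}{\varepsilon^2}+\kappa\log_+\frac{\alpha W_2^2(p_0,\hat\pi)}{d}\Big)$$
(Theorem 3.4). The same argument improves the rate for convex $V$ (Theorem 3.3).
- We prove a lower bound of $\Omega(\kappa d/\varepsilon^2)$ queries for all algorithms, once $d$ and $d/\varepsilon^2$ exceed a polylogarithmic threshold (Theorem 4.1 and Corollary 4.2). In this range, momentum, preconditioning, variance reduction and higher derivatives can improve the worst-case cost by at most a constant factor.

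Section 2 recalls the geometry and the algorithm. Sections 3 and 4 state the upper and lower bounds. Section 5 discusses earlier work and the ideas we borrow, and Section 6 lists what remains open. The main proofs are in the appendices.

## 2 Background

### 2.1 Notation

The symmetric and positive definite $d\times d$ matrices form the sets $\mathbf S^d$ and $\mathbf S^d_{++}$. The norm $\|\cdot\|$ is Euclidean on vectors and Frobenius on matrices and linear operators. A subscript $\mu$ refers to $L^2(\mu)$. The symbols $\lesssim,\gtrsim,\asymp$ hide universal constants only, and $\log_+=\max(\log,0)$.

### 2.2 The Bures–Wasserstein space

Let $V\in C^2(\mathbb R^d)$ satisfy $\alpha I\preceq\nabla^2V\preceq\beta I$, with $\alpha\ge0$. Up to a constant, the objective in (1) is $\mathcal F=\mathcal V+\mathcal H$, where $\mathcal V(\mu)=\int V\,d\mu$ and $\mathcal H(\mu)=\int\log\mu\,d\mu$. At $\mu=\mathcal N(m,\Sigma)$, the BW gradients are
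$$\nabla_{\mathsf{BW}}\mathcal V(\mu)(x)=\mathbb E_\mu\nabla V+(\mathbb E_\mu\nabla^2V)(x-m),\qquad\nabla_{\mathsf{BW}}\mathcal H(\mu)(x)=-\Sigma^{-1}(x-m).$$

We use two inequalities of Diao et al. (2023, Lemmas B.1 and 3.2). For every affine map $h$,
$$\frac\alpha2\|h\|_\mu^2\le\mathcal V((\mathrm{id}+h)_\#\mu)-\mathcal V(\mu)-\langle\nabla_{\mathsf{BW}}\mathcal V(\mu),h\rangle_\mu\le\frac\beta2\|h\|_\mu^2.\tag{2}$$
If $T_0,T_1$ are the optimal maps from $\mu$ to $\mu_0,\mu_1\in\mathsf{BW}(\mathbb R^d)$, then
$$\mathcal H(\mu_0)+\langle\nabla_{\mathsf{BW}}\mathcal H(\mu_0)\circ T_0,\,T_1-T_0\rangle_\mu\le\mathcal H(\mu_1).\tag{3}$$

For $\alpha>0$, the minimizer $\hat\pi=\mathcal N(\hat m,\hat\Sigma)$ is unique and is characterized by
$$\mathbb E_{\hat\pi}\nabla V=0,\qquad\mathbb E_{\hat\pi}\nabla^2V=\hat\Sigma^{-1}.\tag{4}$$
Hence $\operatorname{tr}\hat\Sigma\le d/\alpha$. Applying (2) and (3) at $\hat\pi$ gives
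$$\mathcal F(p)-\mathcal F(\hat\pi)\ge\frac\alpha2W_2^2(p,\hat\pi).\tag{5}$$

For $A\in\mathbf S^d_{++}$ and a standard Gaussian $Z$, we have $\mathcal F(\mathcal N(m,A^2))=\mathbb EV(m+AZ)-\log\det A+\text{const}$, which is convex in $(m,A)$. By an *average* of Gaussians we mean the Gaussian obtained by averaging their parameters $(m,\Sigma^{1/2})$. Jensen's inequality for $\mathcal F$ applies to such averages.

### 2.3 Stochastic FB–GVI

Given $p_k=\mathcal N(m_k,\Sigma_k)$ and a step size $\eta_k$, the algorithm draws $\hat X_k\sim p_k$, computes $b_k=\nabla V(\hat X_k)$ and $S_k=\nabla^2V(\hat X_k)$, and sets
$$\begin{aligned}m_{k+1}&=m_k-\eta_kb_k,\\ \Sigma_{k+1/2}&=(I-\eta_kS_k)\Sigma_k(I-\eta_kS_k),\\ \Sigma_{k+1}&=\tfrac12\Big(\Sigma_{k+1/2}+2\eta_kI+\big[\Sigma_{k+1/2}(\Sigma_{k+1/2}+4\eta_kI)\big]^{1/2}\Big).\end{aligned}\tag{6}$$
The forward step produces $p_{k+1/2}=(\mathrm{id}-\eta_k\hat g_k)_\#p_k$, where $\hat g_k(x)=b_k+S_k(x-m_k)$. The last line is the backward (JKO) step for the entropy.

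Let $\mathbb E_k$ denote expectation over $\hat X_k$ given the past. Then $\mathbb E_k\hat g_k=g_k:=\nabla_{\mathsf{BW}}\mathcal V(p_k)$. We write $\sigma_k^2=\mathbb E_k\|\hat g_k-g_k\|_{p_k}^2$.

## 3 Convergence theory

Diao et al. bound $\sigma_k^2$ by $O(\beta d)$ plus a large multiple of $W_2^2(p_k,\hat\pi)$. Absorbing the second term forces a small step size. We use instead the fact that the Hessians responsible for a large variance also shrink the covariance. The excess variance therefore telescopes.

**Lemma 3.1 (Telescoping variance bound).** *If $0\preceq\nabla^2V\preceq\beta I$ and $0<\eta_k\le1/\beta$, then*
$$\sigma_k^2\le4\beta d+\frac{2\beta}{\eta_k}\big(\operatorname{tr}\Sigma_k-\mathbb E_k\operatorname{tr}\Sigma_{k+1}\big).$$

*Proof.* Appendix A.1. ∎

This leads us to add the trace of the covariance to the usual Lyapunov function.

**Lemma 3.2 (One-step inequality).** *Let $\alpha I\preceq\nabla^2V\preceq\beta I$ with $\alpha\ge0$, and let $1/\beta\ge\eta_0\ge\eta_1\ge\dots>0$. Fix $\nu\in\mathsf{BW}(\mathbb R^d)$ and put $L_k=W_2^2(p_k,\nu)+8\beta\eta_k\operatorname{tr}\Sigma_k$. Then*
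$$\mathbb E_kL_{k+1}\le\Big(1-\frac{\alpha\eta_k}2\Big)L_k-2\eta_k\,\mathbb E_k[\mathcal F(p_{k+1})-\mathcal F(\nu)]+18\beta\eta_k^2d.$$

*Proof.* Appendix A.2. ∎

**Theorem 3.3 (Convex case).** *Let $0\preceq\nabla^2V\preceq\beta I$ and $\eta_k\equiv\eta\in(0,1/\beta]$. Let $\bar p$ be the uniform average of $p_1,\dots,p_N$. For every $\nu\in\mathsf{BW}(\mathbb R^d)$,*
$$\mathbb E\mathcal F(\bar p)-\mathcal F(\nu)\le\frac{W_2^2(p_0,\nu)}{2N\eta}+\frac{4\beta\operatorname{tr}\Sigma_0}N+9\beta\eta d.$$

*Proof.* Appendix B.1. ∎

For $\Sigma_0\preceq\beta^{-1}I$ and $\varepsilon^2\le d$, a step size $\eta\asymp\varepsilon^2/(\beta d)$ gives objective gap $\varepsilon^2$ after $O(\beta dW_2^2(p_0,\hat\pi)/\varepsilon^4+d/\varepsilon^2)$ iterations. This removes the term $\beta^3\lambda_{\max}(\hat\Sigma)W_2^4(p_0,\hat\pi)/\varepsilon^4$ from Theorem 5.7 of Diao et al.

**Theorem 3.4 (Strongly convex case).** *Let $\alpha I\preceq\nabla^2V\preceq\beta I$ with $\alpha>0$, and let $p_0\in\mathsf{BW}(\mathbb R^d)$ be arbitrary.*

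*(i) If $\eta_k\equiv\eta\in(0,1/\beta]$, then*
$$\mathbb EW_2^2(p_N,\hat\pi)\le17e^{-\alpha N\eta/2}\,W_2^2(p_0,\hat\pi)+\frac{36\beta\eta d}\alpha.$$

*(ii) Let $N_0\ge2\kappa\log_+(\alpha W_2^2(p_0,\hat\pi)/d)$ be an integer, and take $\eta_k=\big(\beta+\frac\alpha4(k-N_0)_+\big)^{-1}$. For $N\ge1$, let $\bar p$ be the average of $p_{N_0+i}$, $1\le i\le N$, with weights proportional to $i+4\kappa-2$. Then*
$$\alpha\,\mathbb EW_2^2(p_{N_0+N},\hat\pi)\le\frac{288\,\kappa d}{N+2\kappa},\qquad\mathbb E\mathcal F(\bar p)-\mathcal F(\hat\pi)\le\frac{72\,\kappa d}N.$$

*Proof.* Appendix B.2. ∎

The admissible step sizes now coincide with those of the deterministic algorithm. The average $\bar p$ can also be computed without evaluating $\mathcal F$, unlike the best iterate in the guarantees of Diao et al.

## 4 Optimality of Stochastic FB–GVI

Let $\mathscr C$ be the class of $V\in C^\infty(\mathbb R^d)$ with $\alpha I\preceq\nabla^2V\preceq\beta I$ and $\nabla V(0)=0$. The last condition removes the cost of finding the mode.

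An *$N$-query algorithm* chooses points $x_1,\dots,x_N\in\mathbb R^d$, adaptively and possibly at random. At each point it receives the whole sequence $(\nabla^jV(x_i))_{j\ge0}$. It then outputs some $p\in\mathsf{BW}(\mathbb R^d)$. Its decisions must be measurable, but computation is free.

**Theorem 4.1 (Lower bound).** *There are universal constants $c,C>0$ with the following property. Suppose that*
$$\kappa\ge2,\qquad N\ge3,\qquad N\ge C\kappa\log^{45}N,\qquad d\ge C\log^3N.$$
*Then for every $N$-query algorithm there is a $V\in\mathscr C$ such that*
$$\mathbb E\mathcal F(p)-\mathcal F(\hat\pi)\ \ge\ \frac\alpha2\,\mathbb EW_2^2(p,\hat\pi)\ \ge\ \frac{c\,\kappa d}N.$$

*Proof.* Appendix C. ∎

The hard potential is a sum over independent blocks of dimension $n\asymp\log^3N$. In each block, it penalizes the squared distance to the intersection of a ball with $M\asymp nN/\kappa$ random slabs. Any one query inspects only a small multiple of $1/N$ of the possible slab directions. After $N$ queries, most directions are therefore unexplored. The slabs in those directions contribute order $n^2/M\asymp\kappa n/N$ to the squared error in each block.

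**Corollary 4.2 (Minimax query complexity).** *There is a universal constant $C'$ with the following property. Let $\kappa\ge2$, $0<\varepsilon^2\le d$ and $\Lambda=\log(\kappa d/\varepsilon^2)$. If $d\ge C'\Lambda^3$ and $d/\varepsilon^2\ge C'\Lambda^{45}$, then the least number of queries that guarantees $\alpha\,\mathbb EW_2^2(p,\hat\pi)\le\varepsilon^2$ on $\mathscr C$ is*
$$\Theta(\kappa d/\varepsilon^2).$$
*The same holds for the guarantee $\mathbb E\mathcal F(p)-\mathcal F(\hat\pi)\le\varepsilon^2$. Stochastic FB–GVI attains this order in both cases.*

*Proof.* By (4) and Gaussian integration by parts, $\alpha\,\mathbb E_{\hat\pi}\|x\|^2\le\mathbb E_{\hat\pi}\langle\nabla V(x),x\rangle=d$. Thus $p_0=\mathcal N(0,\beta^{-1}I)$ satisfies $\alpha W_2^2(p_0,\hat\pi)\le2d$, and Theorem 3.4(ii) applies with $N_0=\lceil2\kappa\rceil$.

For the converse, apply Theorem 4.1 with $N=\lfloor c\kappa d/(2\varepsilon^2)\rfloor$. Its hypotheses hold when $C'$ is large enough. ∎

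## 5 Related works

**Upper bounds for Gaussian VI.** Besides the works in the introduction, Luu et al. (2025) study variance reduction for the BW gradient. Lai and Chen (2026) give affine-invariant guarantees for Fisher–Rao methods, with higher powers of an affine condition number. Park et al. (2026) obtain acceleration with exact expectations, or when the Hessian varies slowly. Theorem 4.1 does not cover those two settings.

Our upper bound uses several known ideas. The first step in Lemma 3.1, an application of the Gaussian Poincaré inequality, is due to Diao et al. (2023). Treating the two half-steps separately at a cost of $\beta\eta d$ follows the analysis of Langevin Monte Carlo by Durmus, Majewski and Miasojedow (2019). The step sizes and weights in Theorem 3.4(ii) are of a standard type (Stich, 2019). For convexity in a covariance factor, see Challis and Barber (2013). The new ingredient is the cancellation of the variance against $\operatorname{tr}\Sigma_k$.

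**Query lower bounds.** The closest work is Park et al. (2026). Their potential is $\frac12\|x\|^2$ plus a mollification of $\frac{\kappa-1}2\operatorname{dist}(x,K)^2$, where $K$ is a ball with one hidden cap removed. We take from them this form of the potential, and the use of a ball to neutralize distant queries. Their proof bounds the probability of finding the cap. In our construction an algorithm finds many caps, and we must control the combined effect of those it misses.

Our random body is a symmetric Poisson version of that of Nazarov (2003), which Chen et al. (2024) used for lower bounds in convexity testing. Ge, Lee and Lu (2020) used products of low-dimensional instances in lower bounds for normalizing constants. Lemma C.5 is an instance of the Markov property of stopping sets (Zuyev, 1999). The count of active constraints in Lemma C.3 is a Poisson form of the sampling lemma of Gärtner and Welzl (2001).

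## 6 Conclusion

For smooth and strongly log-concave targets in high dimension, Gaussian VI costs $\Theta(\kappa d/\varepsilon^2)$ queries, and Stochastic FB–GVI is optimal.

We have not determined the complexity outside the range of Corollary 4.2, and we have not tried to optimize the exponent $45$. We also do not know whether Theorem 3.3 is optimal, or what the complexity is when queries return gradients but no Hessians.

## Appendix A. Proof of the one-step inequality

Write $\eta=\eta_k$ and $\tau_k=\operatorname{tr}\Sigma_k$. The backward step sends each eigenvalue $x\ge0$ of $\Sigma_{k+1/2}$ to $y=\frac12\big(x+2\eta+\sqrt{x(x+4\eta)}\big)$. This number satisfies
$$x+\eta\le y\le x+2\eta,\qquad x=(1-\eta/y)^2\,y.\tag{7}$$

### A.1 Proof of Lemma 3.1

The Gaussian Poincaré inequality, applied to each coordinate of $\nabla V$, gives $\mathbb E_k\|b_k-\mathbb E_kb_k\|^2\le\mathbb E_k\operatorname{tr}(S_k^2\Sigma_k)$. Hence
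$$\sigma_k^2=\mathbb E_k\|b_k-\mathbb E_kb_k\|^2+\mathbb E_k\|(S_k-\mathbb E_kS_k)\Sigma_k^{1/2}\|^2\le2\,\mathbb E_k\operatorname{tr}(S_k^2\Sigma_k).$$
Since $0\preceq S_k\preceq\beta I$ and $\eta\beta\le1$, we have $2S_k-\eta S_k^2\succeq S_k\succeq S_k^2/\beta$. By (7),
$$\tau_{k+1}\le\operatorname{tr}\big((I-\eta S_k)^2\Sigma_k\big)+2\eta d\le\tau_k-\frac\eta\beta\operatorname{tr}(S_k^2\Sigma_k)+2\eta d.\tag{8}$$
Take $\mathbb E_k$ in (8) and combine the two displays. ∎

### A.2 Proof of Lemma 3.2

*Forward step.* Let $T$ be the optimal map from $p_k$ to $\nu$. Couple $p_{k+1/2}$ and $\nu$ through $(\mathrm{id}-\eta\hat g_k,T)$. The lower bound in (2), with $h=T-\mathrm{id}$, gives
$$\begin{aligned}\mathbb E_kW_2^2(p_{k+1/2},\nu)&\le W_2^2(p_k,\nu)+2\eta\langle g_k,T-\mathrm{id}\rangle_{p_k}+\eta^2\big(\|g_k\|_{p_k}^2+\sigma_k^2\big)\\&\le(1-\alpha\eta)W_2^2(p_k,\nu)-2\eta[\mathcal V(p_k)-\mathcal V(\nu)]+\eta^2\big(\|g_k\|_{p_k}^2+\sigma_k^2\big).\end{aligned}$$
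The upper bound in (2), with $h=-\eta\hat g_k$ and $\eta\beta\le1$, gives
$$\mathbb E_k\mathcal V(p_{k+1/2})\le\mathcal V(p_k)-\tfrac\eta2\|g_k\|_{p_k}^2+\tfrac\eta2\sigma_k^2.$$
Eliminating $\|g_k\|_{p_k}^2$, we get
$$\mathbb E_kW_2^2(p_{k+1/2},\nu)\le(1-\alpha\eta)W_2^2(p_k,\nu)-2\eta\,\mathbb E_k[\mathcal V(p_{k+1/2})-\mathcal V(\nu)]+2\eta^2\sigma_k^2.\tag{9}$$

*Backward step.* Suppose first that $\Sigma_{k+1/2}\succ0$. By (7), the map $\mathrm{id}+\eta\nabla_{\mathsf{BW}}\mathcal H(p_{k+1})$ has positive definite linear part and pushes $p_{k+1}$ to $p_{k+1/2}$. Its inverse $T_0$ is therefore the optimal map from $p_{k+1/2}$ to $p_{k+1}$.

Let $T_1$ be the optimal map from $p_{k+1/2}$ to $\nu$. Then
$$\mathrm{id}-T_1=(T_0-T_1)+\eta\nabla_{\mathsf{BW}}\mathcal H(p_{k+1})\circ T_0.$$
Expand the squared $L^2(p_{k+1/2})$ norm, drop the $\eta^2$ term, and apply (3). This yields
$$W_2^2(p_{k+1},\nu)\le W_2^2(p_{k+1/2},\nu)-2\eta[\mathcal H(p_{k+1})-\mathcal H(\nu)].\tag{10}$$
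Both sides are continuous in $\Sigma_{k+1/2}\succeq0$, because $\Sigma_{k+1}\succeq\eta I$. So (10) also holds in the singular case.

By (7), $p_{k+1}$ is the convolution of $p_{k+1/2}$ with a centered Gaussian of covariance at most $2\eta I$. Smoothness of $V$ then gives
$$\mathcal V(p_{k+1})\le\mathcal V(p_{k+1/2})+\beta\eta d.\tag{11}$$

*Combining the steps.* From (9)–(11) and Lemma 3.1,
$$\begin{aligned}\mathbb E_k\big[W_2^2(p_{k+1},\nu)+4\beta\eta\tau_{k+1}\big]\le{}&(1-\alpha\eta)W_2^2(p_k,\nu)+4\beta\eta\tau_k\\&-2\eta\,\mathbb E_k[\mathcal F(p_{k+1})-\mathcal F(\nu)]+10\beta\eta^2d.\end{aligned}$$
The first inequality in (8) also implies $\tau_{k+1}\le(1-\alpha\eta)\tau_k+2\eta d$. Add $4\beta\eta$ times this inequality to the last display, and use $\eta_{k+1}\le\eta$. ∎

## Appendix B. Proofs of the convergence rates

### B.1 Proof of Theorem 3.3

Summing Lemma 3.2 with $\alpha=0$ gives
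$$2\eta\sum_{k=1}^N\mathbb E[\mathcal F(p_k)-\mathcal F(\nu)]\le W_2^2(p_0,\nu)+8\beta\eta\operatorname{tr}\Sigma_0+18\beta\eta^2dN.$$
Divide by $2\eta N$ and apply Jensen's inequality. ∎

### B.2 Proof of Theorem 3.4

Take $\nu=\hat\pi$ and write $\Delta_k=\mathbb E\mathcal F(p_k)-\mathcal F(\hat\pi)\ge0$.

(i) We have $\operatorname{tr}\Sigma_0\le2W_2^2(p_0,\hat\pi)+2\operatorname{tr}\hat\Sigma$, so $L_0\le17W_2^2(p_0,\hat\pi)+16\beta\eta d/\alpha$. With $\rho=1-\alpha\eta/2$, Lemma 3.2 gives
$$\mathbb EL_N\le\rho^NL_0+(1-\rho^N)\frac{36\beta\eta d}\alpha\le17\rho^NW_2^2(p_0,\hat\pi)+\frac{36\beta\eta d}\alpha.\tag{12}$$

(ii) The step size equals $1/\beta$ for $k\le N_0$, so (12) gives $\alpha\,\mathbb EL_{N_0}\le53d$.

For $k=N_0+i$ with $i\ge0$, put $j=i+4\kappa$, so that $\eta_k=4/(\alpha j)$. Multiplying Lemma 3.2 by $\alpha j(j-1)$ gives
$$j(j-1)\,\alpha\mathbb EL_{k+1}+8(j-1)\Delta_{k+1}\le(j-1)(j-2)\,\alpha\mathbb EL_k+288\kappa d.$$
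Sum over $0\le i<N$ and write $w_i=i+4\kappa-2$. Then
$$(w_N+1)w_N\,\alpha\mathbb EL_{N_0+N}+8\sum_{i=1}^Nw_i\Delta_{N_0+i}\le848\kappa^2d+288\kappa dN\le288\kappa d\,(N+3\kappa).$$
Since $\kappa\ge1$, we have $(w_N+1)w_N\ge(N+3\kappa)(N+2\kappa)$ and $\sum_{i=1}^Nw_i\ge N(N+3\kappa)/2$. Both claims follow, the second by Jensen's inequality. ∎

## Appendix C. Proof of the lower bound

We first study one block. Section C.1 constructs a random potential. Sections C.2–C.4 describe how its Gaussian approximation depends on the slabs, and Section C.5 describes what an algorithm can learn about them. Section C.6 combines these facts and passes to dimension $d$.

### C.1 A random potential

Rescaling space by $\sqrt\alpha$, we assume $\alpha=1$. Put $\lambda=\kappa-1\ge1$. For a parameter $t$, define
$$q=\mathbb P(|\mathcal N(0,1)|\ge t)\asymp\frac{e^{-t^2/2}}t,\qquad n=\lceil40t^6\rceil,\qquad R=\frac{\sqrt n}2,\qquad M=\frac n{\lambda q}.$$
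Throughout, we assume that
$$t\text{ exceeds a large universal constant, and }M\ge n^{16}.\tag{13}$$
In particular, $\lambda\le1/q$ and $n^2\le1/q$.

Let $\gamma=\mathcal N(0,I_n)$ and $Z\sim\gamma$. Standard Gaussian tail bounds give
$$\mathbb E\big[(1+\|Z\|^8)\mathbf 1\{\|Z\|^2>2n\}\big]\le q^8,\qquad2e^{-R^2/(2t^4)}\le2e^{-5t^2}\le q^8.\tag{14}$$
The function $\psi(y)=\gamma\{v:|\langle v,y\rangle|\ge tR\}$ increases with $\|y\|$ and equals $q$ when $\|y\|=R$. Moreover,
$$\psi(y)\asymp q\ \text{ if }(1-t^{-2})R\le\|y\|\le R,\qquad\psi(y)\le q^2\ \text{ if }\|y\|\le R/2.\tag{15}$$

Let $\omega$ be a Poisson process on $\mathbb R^n$ with intensity $M\gamma$, independent of $Z$. Write $D_vh(\omega)=h(\omega\cup\{v\})-h(\omega)$. We use the Mecke formula and the Poisson Poincaré inequality (Last and Penrose, 2017, Theorems 4.1 and 18.7):
$$\mathbb E\sum_{v\in\omega}h(v,\omega)=M\int\mathbb Eh(v,\omega\cup\{v\})\,d\gamma(v),\qquad\operatorname{Var}h(\omega)\le M\,\mathbb E\int(D_vh)^2\,d\gamma(v).\tag{16}$$
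The first holds for nonnegative or integrable summands, and the second for square-integrable $h$.

Define
$$K_\omega=\{x:\|x\|\le R,\ |\langle v,x\rangle|\le tR\text{ for all }v\in\omega\},$$
$$\phi_\omega=\tfrac12\operatorname{dist}(\cdot,K_\omega)^2,\qquad V_\omega=\tfrac12\|\cdot\|^2+\lambda\phi_\omega.$$
The projection $\Pi_\omega$ onto $K_\omega$ is odd and $1$-Lipschitz. Since $0\in K_\omega$,
$$\|\Pi_\omega x\|^2\le\langle x,\Pi_\omega x\rangle\le\|x\|^2.\tag{17}$$
The function $\phi_\omega$ is even and convex, with $\nabla\phi_\omega=\mathrm{id}-\Pi_\omega$ and $0\preceq\nabla^2\phi_\omega\preceq I$ almost everywhere. We will smooth it in Section C.5.

As $V_\omega$ is even, its optimal Gaussian is $\mathcal N(0,\hat A_\omega^2)$, where $\hat A_\omega$ minimizes
$$f_\omega(A)=\mathbb E_ZV_\omega(AZ)-\log\det A,\qquad A\in\mathbf S^n_{++}.$$
The function $f_\omega$ is $1$-strongly convex. It is also smooth, with derivatives bounded locally uniformly in $A$ and uniformly in $\omega$. To see this, place the derivatives on the density $\gamma_A$ of $\mathcal N(0,A^2)$ and use $0\le\phi_\omega(x)\le\|x\|^2/2$.

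More precisely, $\log\gamma_A(x)=-\frac12\|A^{-1}x\|^2-\log\det A+\text{const}$. So for $A\succeq I/16$, directions $\|B_i\|\le1$ and $j\le3$,
$$|\partial_{B_1}\cdots\partial_{B_j}\gamma_A(x)|\lesssim(n+\|x\|^2)^j\,\gamma_A(x).\tag{18}$$

The mean $\bar f=\mathbb Ef_\omega$ is invariant under orthogonal conjugation, so its minimizer is $rI$ for some $r>0$. Set $X=rZ$ and $Y=\Pi_\omega X$, and define
$$G=\nabla f_\omega(rI)=(r-r^{-1})I+\lambda\,\mathbb E_Z[(X-Y)Z^{\mathsf T}],\qquad\mathsf H=\nabla^2f_\omega(rI).\tag{19}$$
Integration by parts gives $\mathbb E_Z[(X-Y)Z^{\mathsf T}]=r\,\mathbb E_Z\nabla^2\phi_\omega(X)$, so this matrix is symmetric. By the choice of $r$, we have $\mathbb EG=0$.

**Lemma C.1.** $1/8\le r\le7/8$.

*Proof.* Taking the trace of $\mathbb EG=0$ gives
$$\lambda\,\mathbb E\langle X-Y,X\rangle=(1-r^2)n.\tag{20}$$
The integrand is nonnegative, $\lambda\ge1$, and $\|Y\|\le R$. So the left side is at least $r^2n-rn/2$, which forces $r\le7/8$.

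Suppose that $r<1/8$. If $\|Z\|^2\le2n$, then $\|X\|\le R/2$, and (15) gives $\mathbb P_\omega(X\notin K_\omega)\le Mq^2$. By (17), $\langle X-Y,X\rangle\le\|X\|^2\mathbf 1\{X\notin K_\omega\}$. Together with (14), this bounds the left side of (20) by $\lambda nMq^2+\lambda q^8\le2$. The right side is at least $63n/64$, a contradiction. ∎

### C.2 The effect of adding one slab

**Lemma C.2.** *For every $\omega$,*
$$\int\big(\|D_vG\|^2+(\operatorname{tr}D_vG)^2\big)\,d\gamma\lesssim\Big(\frac{\lambda qn}t\Big)^2,\qquad\int\|D_v\mathsf H\|^2\,d\gamma\lesssim(\lambda q)^2n^{10},\tag{21}$$
$$\int\langle v,(D_vG)v\rangle^2\,d\gamma\lesssim(\lambda qn)^2,\qquad\int\langle v,(D_vG)v\rangle\,d\gamma\ge\lambda\,\mathbb E_Z\big[\|Y\|^2\psi(Y)\big].\tag{22}$$

*Proof. Step 1: movement of the projection.* Let $Y'=\Pi_{\omega\cup\{v\}}X$ and $u=\langle v,Y\rangle/R$. If $|u|\le t$, then $Y'=Y$. If $u>t$, then $\langle v,Y'\rangle=tR$, since otherwise a short move from $Y'$ towards $Y$ would stay feasible and get closer to $X$. The case $u<-t$ is symmetric. Thus
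$$\langle v,Y-Y'\rangle=R\operatorname{sign}(u)\,(|u|-t)_+.\tag{23}$$

Since $Y'\in K_\omega$, we have $\|X-Y'\|^2\ge\|X-Y\|^2+\|Y-Y'\|^2$. When $|u|>t$, the point $(t/|u|)Y$ lies in $K_{\omega\cup\{v\}}$. In that case,
$$\tfrac12\|Y-Y'\|^2\le D_v\phi(X)\le\Big(1-\frac t{|u|}\Big)\langle X,Y\rangle\le R\|X\|\,\frac{|u|-t}t.$$

Let $\chi(u)=(1+t(|u|-t))_+$. This function is convex, satisfies $0\le\chi(u)\le t|u|$, and is at least $1$ when $|u|\ge t$. For all $u$, we obtain
$$\|Y-Y'\|\le\frac{\sqrt{2R\|X\|}}t\chi(u),\qquad|\langle v,Y-Y'\rangle|\le\frac Rt\chi(u),\qquad0\le D_v\phi(X)\le R\|X\|\chi(u).\tag{24}$$

*Step 2: reduction to one integral.* By (19), $D_vG=\lambda\,\mathbb E_Z[(Y-Y')Z^{\mathsf T}]$. Use (23) and integrate by parts in $v$ to get
$$\int\langle v,(D_vG)v\rangle\,d\gamma(v)=\lambda\,\mathbb E_Z[\langle Y,Z\rangle\psi(Y)].$$
By (17) and $r\le1$, we have $\langle Y,Z\rangle\ge\|Y\|^2$. This proves the lower bound in (22).

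For the upper bounds, put
$$w=\Big(1+\frac{\|Z\|^2}n\Big)^3\Big(1+\frac{|\langle v,Z\rangle|}{t\sqrt n}\Big),\qquad J(v)=\mathbb E_Z[w\,\chi(u)].$$
Then (24) gives
$$\|D_vG\|+|\operatorname{tr}D_vG|\lesssim\frac{\lambda n}tJ(v),\qquad|\langle v,(D_vG)v\rangle|\lesssim\lambda nJ(v).$$
In an orthonormal basis of $\mathbf S^n$, the operator $D_v\mathsf H$ has at most $n^4$ entries. By (18) and (24), each is $O(\lambda n^3J(v))$. It therefore suffices to prove that $\int J^2\,d\gamma\lesssim q^2$.

*Step 3: two independent points are rarely cut off together.* Let $v,Z,\tilde Z$ be independent with law $\gamma$, and define $\tilde Y,\tilde u,\tilde w$ using $\tilde Z$. Then
$$\int J^2\,d\gamma=\mathbb E[w\tilde w\,\chi(u)\chi(\tilde u)].$$

Let $\rho=\langle Y,\tilde Y\rangle/R^2$. Given $\tilde Z$, this is an odd, $R^{-1}$-Lipschitz function of $Z$. Gaussian concentration and (14) give $\mathbb P(|\rho|>t^{-2})\le q^8$. The events $\{\|Z\|^2>2n\}$ and $\{|\langle v,Z\rangle|>3t\|Z\|\}$ also have probability at most $q^8$, as do their analogues for $\tilde Z$.

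Since $\mathbb Ew^8\lesssim1$ and $\mathbb E\chi(u)^8\lesssim t^8$, Hölder's inequality bounds the contribution of these five events by $O(t^2q^4)$. Outside them, $w\tilde w\lesssim1$. It remains to show that $\mathbb E_v[\chi(u)\chi(\tilde u)]\lesssim q^2$ whenever $|\rho|\le t^{-2}$.

Given $Z$ and $\tilde Z$, the pair $(u,\tilde u)$ is centered Gaussian, with covariance $\rho$ and variances at most $1$. Add independent Gaussian noises to make both variances equal to $1$. Since $\chi$ is nonnegative and convex, this can only increase the expectation.

The new pair has density $O(e^{-(1-t^{-2})(a^2+\tilde a^2)/2})$ at $(a,\tilde a)$. Substituting $|a|=t-t^{-1}+z$ gives
$$\int_{\mathbb R}\chi(a)\,e^{-(1-t^{-2})a^2/2}\,da\lesssim e^{-t^2/2}\int_0^\infty tz\,e^{-tz/2}\,dz\lesssim q.$$
Squaring this bound finishes the proof. ∎

Apply the Poincaré inequality entrywise, using (21), $\mathbb EG=0$ and $\lambda q=n/M$. This gives
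$$\mathbb E\|G\|^2+\mathbb E(\operatorname{tr}G)^2\lesssim\frac{n^4}{Mt^2},\qquad\mathbb E\|\mathsf H-\mathbb E\mathsf H\|^2\lesssim\frac{n^{12}}M.\tag{25}$$

### C.3 The slabs are often active

The lower bound in (22) would be useless if the existing slabs kept $Y$ deep inside the ball. The next lemma rules this out.

**Lemma C.3.** $\mathbb E[\|Y\|^2\psi(Y)]\gtrsim nq$.

*Proof.* By (15), the left side is at least $\frac{R^2}4(\mathbb E\psi(Y)-q^2)$. So it suffices to prove $\mathbb E\psi(Y)\gtrsim q$.

Let $\mathcal B$ be the set of $\omega$ for which $\mathbb P_Z(\|Y\|\ge(1-t^{-2})R)\ge1/2$. If $\mathbb P(\mathcal B)\ge1/2$, the claim follows from (15). Otherwise, by (13) and (25), the event $\mathcal A=\{|\operatorname{tr}G|\le1\}\setminus\mathcal B$ has probability at least $1/4$.

Fix $\omega\in\mathcal A$. By (19) and Lemma C.1,
$$\lambda\,\mathbb E_Z\operatorname{tr}\nabla^2\phi_\omega(X)=(r^{-2}-1)n+r^{-1}\operatorname{tr}G\ge n/4.\tag{26}$$
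The function $Z\mapsto\|Y\|$ is $1$-Lipschitz, with median at most $(1-t^{-2})R$. Gaussian concentration and (14) give $\mathbb P_Z(\|Y\|=R)\le q^8$.

Call $v\in\omega$ *active at $x$* if $|\langle v,\Pi_\omega x\rangle|=tR$, and let $a_\omega(x)$ be the number of active vectors. Suppose that $\|\Pi_\omega x\|<R$. For $x'$ near $x$, every constraint that is tight at $\Pi_\omega x'$ comes from a vector active at $x$. The normal vector $\nabla\phi_\omega(x')=x'-\Pi_\omega x'$ therefore lies in the span of these vectors.

It follows that $\nabla^2\phi_\omega(x)$, where it exists, has rank at most $a_\omega(x)$. Its eigenvalues are at most $1$, so its trace is also at most $a_\omega(x)$. Thus (26) gives
$$\lambda\,\mathbb E_Za_\omega(X)\ge n/4-\lambda nq^8\ge n/5\qquad\text{on }\mathcal A.$$
Hence $\mathbb Ea_\omega(X)\ge n/(20\lambda)=Mq/20$.

By (23), a vector $v$ is active at $X$ for $\omega\cup\{v\}$ exactly when $|\langle v,Y\rangle|\ge tR$. The Mecke formula gives $\mathbb Ea_\omega(X)=M\,\mathbb E\psi(Y)$, and so $\mathbb E\psi(Y)\ge q/20$. ∎

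### C.4 Linearization of the minimizer

Write $B^\circ=B-\frac{\operatorname{tr}B}nI$ for the traceless part of $B$.

**Lemma C.4.** *There are a deterministic number $\ell\asymp1$ and a random variable $\zeta\ge0$, with $\mathbb E\zeta^4\lesssim n^{-4}$, such that*
$$\|\hat A_\omega^\circ+\ell^{-1}G^\circ\|\le\zeta\,\|G\|.$$

*Proof. The mean Hessian.* The self-adjoint operator $\bar{\mathsf H}=\mathbb E\mathsf H$ on $\mathbf S^n$ has all eigenvalues at least $1$ and commutes with orthogonal conjugation. It therefore preserves $\mathbb RI$, and acts as a scalar $\ell\ge1$ on the irreducible subspace of traceless matrices.

To bound $\ell$, note that
$$\langle B,\bar{\mathsf H}B\rangle=\mathbb E\langle BZ,\nabla^2V_\omega(X)BZ\rangle+r^{-2}\|B\|^2.$$
Summing over the standard orthonormal basis of $\mathbf S^n$ gives $\sum_BBZZ^{\mathsf T}B=\frac12(\|Z\|^2I+ZZ^{\mathsf T})\preceq\|Z\|^2I$. Also, $\mathbb EG=0$ implies $\mathbb E\operatorname{tr}\nabla^2V_\omega(X)=n/r^2$. Splitting at $\|Z\|^2=2n$ and using (14), we get
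$$\operatorname{tr}\bar{\mathsf H}\le2n\cdot\frac n{r^2}+\kappa nq^8+\frac{n^2}{r^2}\lesssim n^2.$$
The traceless subspace has dimension $\asymp n^2$, so $\ell\lesssim1$.

*The remainder.* Let $B=\hat A_\omega-rI$. Strong convexity gives $\|B\|\le\|G\|$, and hence $\|B+\bar{\mathsf H}^{-1}G\|\le2\|G\|$.

Suppose now that $\|G\|\le1/n$, and let $A$ lie on the segment from $rI$ to $\hat A_\omega$. Then $\|A-rI\|\le1/n$. Consequently $I/16\preceq A\preceq I$, and $\gamma_A(x)\lesssim\gamma_{rI}(x)$ whenever $\|x\|^2\le2n$. Convexity of $\phi_\omega$ and (19) give
$$\lambda\,\mathbb E_Z\phi_\omega(X)\le\lambda\,\mathbb E_Z\langle X-Y,X\rangle=(1-r^2)n+r\operatorname{tr}G\le2n.$$
By (18) and (14), every third derivative of $f_\omega$ at $A$ in unit directions is bounded in absolute value by a constant times
$$1+\lambda\int(n+\|x\|^2)^3\phi_\omega(x)\gamma_A(x)\,dx\ \lesssim\ 1+n^3\lambda\,\mathbb E_Z\phi_\omega(X)+\lambda q^8\ \lesssim\ n^4.$$
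Since $\nabla f_\omega(\hat A_\omega)=0$, Taylor's formula gives $\|G+\mathsf HB\|\lesssim n^4\|G\|^2$.

Combining the two cases, for every $\omega$ we have
$$\|B+\bar{\mathsf H}^{-1}G\|\le\zeta\|G\|,\qquad\zeta=\min\big\{2,\ \|\mathsf H-\bar{\mathsf H}\|+C_0n^4\|G\|\big\},$$
where $C_0\ge1$ is universal. Taking traceless parts gives the stated inequality. Finally, (25) and (13) give $\mathbb E\zeta^4\le4\,\mathbb E\zeta^2\lesssim n^{12}/M\le n^{-4}$. ∎

### C.5 What the queries reveal

Let $\varrho_\delta$ be a smooth, even probability density supported in the ball of radius $\delta$. Put
$$V_\omega^\delta=\tfrac12\|\cdot\|^2+\lambda\,\phi_\omega*\varrho_\delta.$$
This potential is smooth and even, with $I\preceq\nabla^2V^\delta_\omega\preceq\kappa I$ and $\|\nabla V_\omega^\delta-\nabla V_\omega\|\le\lambda\delta$. By strong convexity, its optimal Gaussian $\hat\pi^\delta_\omega=\mathcal N(0,(\hat A_\omega^\delta)^2)$ satisfies
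$$\|\hat A_\omega^\delta-\hat A_\omega\|\le\lambda\delta\sqrt n.\tag{27}$$

Let $\mathcal C(y)=\{v:|\langle v,y\rangle|+2\delta\|v\|\ge tR\}$. Its Gaussian measure increases with $\|y\|$. When $\|y\|=R$, this measure tends to $q$ as $\delta\to0$. Take $\delta$ small enough that $\gamma(\mathcal C(y))\le2q$ for all $\|y\|\le R$.

Run a deterministic $N$-query algorithm on $V_\omega^\delta$, with queries $x_1,\dots,x_N$. Define the explored set and the revealed points by
$$U=U(\omega)=\bigcup_{i=1}^N\mathcal C(\Pi_\omega x_i),\qquad\xi=\omega\cap U.$$
Then $\gamma(U)\le2Nq$.

**Lemma C.5.** *The set $U$ and the output of the algorithm are functions of $\xi$. Given $\xi$, the set $\omega\setminus U$ is a Poisson process with intensity $M\gamma|_{U^c}$.*

*Proof.* Suppose that $\omega'$ agrees with $\omega$ on $U(\omega)$, and let $y_i=\Pi_\omega x_i$. The slab of any $v\notin\mathcal C(y_i)$ contains the ball of radius $2\delta$ around $y_i$. So $K_\omega$ and $K_{\omega'}$ agree on that ball.

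If $\|x-x_i\|<2\delta$, then $\Pi_\omega x$ lies in the interior of the ball. It is thus a local minimizer of the distance to $x$ over $K_{\omega'}$, and by convexity a global one. Hence $\Pi_{\omega'}x=\Pi_\omega x$ for all such $x$, and $V^\delta_{\omega'}=V^\delta_\omega$ near $x_i$.

By induction on $i$, the two runs have the same queries, answers, explored set and output. Taking $\omega'=\xi$ proves the first claim.

The same property shows that $\xi$ is the only subset $\xi_0\subseteq\omega$ with $\xi_0\subseteq U(\xi_0)$ and $(\omega\setminus\xi_0)\cap U(\xi_0)=\emptyset$. Indeed, for any such subset, $\omega$ agrees with $\xi_0$ on $U(\xi_0)$, so $U(\omega)=U(\xi_0)$ and $\xi_0=\xi$.

Sum over all subsets of $\omega$, applying the Mecke formula $j$ times to those of size $j$. For every measurable $h\ge0$, with $\xi_0=\{v_1,\dots,v_j\}$, we get
$$\mathbb Eh(\xi,\omega\setminus\xi)=\sum_{j\ge0}\frac{M^j}{j!}\int\mathbf 1\{\xi_0\subseteq U(\xi_0)\}\ \mathbb E\big[h(\xi_0,\omega)\,\mathbf 1\{\omega\cap U(\xi_0)=\emptyset\}\big]\,d\gamma^{\otimes j}.$$
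Thus, given $\xi$, the remaining points have the law of $\omega$ conditioned to avoid $U$. This is the Poisson law on $U^c$. ∎

### C.6 Proof of Theorem 4.1

*Parameters.* Choose $t$ so that $q=\theta/N$, where $\theta\in(0,1)$ is a universal constant fixed below. The constants in Lemmas C.1–C.4 do not depend on $\theta$.

Once $\theta$ is fixed, we have $n\asymp\log^3N$ and $M=nN/(\theta\lambda)$. For $C$ large enough, the hypotheses of the theorem then imply (13) and $n\le d$.

*One block.* Consider a deterministic algorithm in dimension $n$, with output $p=\mathcal N(m,A^2)$. We may assume $\mathbb E\|A\|^2<\infty$, since otherwise its error is infinite. We test the error against the fluctuation of the unrevealed slabs,
$$\Xi=\sum_{v\in\omega\setminus U}vv^{\mathsf T}-M\int_{U^c}vv^{\mathsf T}\,d\gamma(v).$$
By Lemma C.5, $\mathbb E[\Xi\mid\xi]=0$. The moment formulas for centered Poisson sums give
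$$\begin{aligned}\mathbb E\|\Xi\|^2=\mathbb E(\operatorname{tr}\Xi)^2&\le M\!\int\!\|v\|^4d\gamma\lesssim Mn^2,\\ \mathbb E\|\Xi\|^4&\le3\Big(M\!\int\!\|v\|^4d\gamma\Big)^2+M\!\int\!\|v\|^8d\gamma\lesssim M^2n^4.\end{aligned}\tag{28}$$

Apply the Mecke formula conditionally on $\xi$:
$$\mathbb E\langle G,\Xi\rangle=M\,\mathbb E\int_{U^c}\langle v,(D_vG)v\rangle\,d\gamma(v).$$
By (22) and Lemma C.3, the integral over all of $\mathbb R^n$ has expectation at least $c_1\lambda qn$. By (22), Cauchy–Schwarz and $\gamma(U)\le2\theta$, the integral over $U$ is at most $C_1\sqrt\theta\,\lambda qn$. Here $c_1$ and $C_1$ are universal.

Fix $\theta$ so that $C_1\sqrt\theta\le c_1/2$. Since $M\lambda q=n$,
$$\mathbb E\langle G,\Xi\rangle\ge c_1n^2/2.\tag{29}$$

The trace of $G$ and the linearization error contribute little. Indeed, (25), (28), Lemma C.4 and Hölder's inequality give
$$\frac1n\,\mathbb E|\operatorname{tr}G\operatorname{tr}\Xi|+\mathbb E\big[\zeta\,\|G\|\,\|\Xi\|\big]\lesssim\frac1n\cdot\frac{n^2}{t\sqrt M}\cdot n\sqrt M=\frac{n^2}t.$$
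As $\ell\asymp1$ and $t$ is large, (29) and Lemma C.4 imply $-\mathbb E\langle\hat A_\omega^\circ,\Xi\rangle\gtrsim n^2$.

On the other hand, $A$ is a function of $\xi$, so $\mathbb E\langle A^\circ,\Xi\rangle=0$. By Cauchy–Schwarz and (28),
$$\mathbb E\|A-\hat A_\omega\|^2\ge\frac{\big(\mathbb E\langle A^\circ-\hat A_\omega^\circ,\Xi\rangle\big)^2}{\mathbb E\|\Xi\|^2}\gtrsim\frac{n^2}M=\frac{\theta\lambda n}N\gtrsim\frac{\kappa n}N.$$
The constant depends neither on $\delta$ nor on the algorithm. By (27), we can fix $\delta$ so small that the same bound holds for $\hat A_\omega^\delta$, up to a constant factor.

To pass to $W_2$, we use the inequality of Araki and Yamagami (1981): for square matrices $P$ and $Q$,
$$\|(P^{\mathsf T}P)^{1/2}-(Q^{\mathsf T}Q)^{1/2}\|\le\sqrt2\,\|P-Q\|.$$
Take $P=A$ and $Q=AT$, where $T$ is the linear part of the optimal map from $p$ to $\hat\pi_\omega^\delta$. Then $(Q^{\mathsf T}Q)^{1/2}=\hat A^\delta_\omega$ and $\|P-Q\|\le W_2(p,\hat\pi^\delta_\omega)$. Hence
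$$\mathbb EW_2^2(p,\hat\pi_\omega^\delta)\ge\tfrac12\,\mathbb E\|A-\hat A^\delta_\omega\|^2\gtrsim\frac{\kappa n}N.\tag{30}$$

*All blocks.* Let $s=\lfloor d/n\rfloor\ge d/(2n)$. Split $x\in\mathbb R^d$ into blocks $x^{(1)},\dots,x^{(s)}\in\mathbb R^n$ and a remainder $x^{(0)}$. For independent copies $\omega_1,\dots,\omega_s$ of $\omega$, put
$$V(x)=\tfrac12\|x^{(0)}\|^2+\sum_{j=1}^sV_{\omega_j}^\delta(x^{(j)}).$$
Then $V\in\mathscr C$. The product of the optimal Gaussians of the blocks and the remainder satisfies (4), so it equals $\hat\pi$. If the output $p$ has block marginals $p^{(j)}$, then
$$W_2^2(p,\hat\pi)\ge\sum_{j=1}^sW_2^2(p^{(j)},\hat\pi_{\omega_j}^\delta).$$

Fix $j$, and condition on the algorithm's random seed and on all $\omega_i$ with $i\ne j$. A query to $V$ can then be answered with one query to $V_{\omega_j}^\delta$. Thus $p^{(j)}$ is the output of a deterministic $N$-query algorithm in dimension $n$, and (30) applies.

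Summing over $j$ gives $\mathbb EW_2^2(p,\hat\pi)\gtrsim\kappa d/N$ on average over $V$, and hence for some $V\in\mathscr C$. Inequality (5) gives the bound on the objective gap. ∎
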